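\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}\newcommand{\fp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\hW}{\widehat{\mathcal W}}\newcommand{\hQ}{\widehat{\mathcal Q}}
\newcommand{\sH}{\mathsf H}\newcommand{\sV}{\mathsf V}
\newcommand{\dd}{\mathtt d}\newcommand{\eps}{\varepsilon}
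\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\UU}{U}\DeclareMathOperator{\SU}{SU}

\title{Semibounded Representations of Hilbert--Loop Groups\\ with an Arbitrary Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $1$-connected infinite-dimensional simple Hilbert--Lie group and $\phi$ an
automorphism of $K$. For seven standard cases, Neeb classified the irreducible semibounded
representations of the double extension $\widehat\cL_\phi(K)$ of the twisted loop group.
We classify them for every $\phi$, of finite or infinite order. Irreducible semibounded
representations other than characters exist if and only if a positive power of $\phi$ is inner.
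They correspond to the Weyl group orbits of continuous integral weights of non-zero level.
We also decompose arbitrary semibounded representations. For separable $K$ we classify, more
generally, the semibounded projective representations of $\cL_\phi(K)\rtimes\R$ for all cocycles.
Non-trivial irreducible ones exist if and only if the essential spectrum of the twist has a gap.
\end{abstract}

\section*{Introduction}

The unitary dual of an infinite-dimensional Lie group is usually too large to be described,
so one looks for a spectral condition that selects a manageable part of it. Let $(\pi,\cH)$ be a
unitary representation whose space $\cH^\infty$ of smooth vectors is dense. Let $W_\pi$ be the set
of points of the Lie algebra near which the operators $i\dd\pi(X)$ have a common upper bound.
This is an open invariant convex cone, and $\pi$ is {\it semibounded} if $W_\pi\neq\emptyset$.

By Schue's classification, an infinite-dimensional simple Hilbert--Lie algebra is the algebra
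$\fk=\mathfrak u_2(\sH)$ of skew-hermitian Hilbert--Schmidt operators on a real, complex or
quaternionic Hilbert space $\sH$. Let $K$ be the corresponding $1$-connected group. Each
automorphism $\phi$ of $K$ acts on $\fk$ by $X\mapsto UXU^{-1}$, and there are four cases
(\cite[Thms.~1.3, 1.15]{Ne14}):
\begin{center}
\begin{tabular}{llll}
(A) & $\sH$ complex, $U$ unitary; & (O) & $\sH$ real, $U$ orthogonal;\\
(T) & $\sH$ complex, $U$ antiunitary; & (S) & $\sH$ quaternionic, $U$ unitary.
\end{tabular}
\end{center}
Let $\sV$ be the complexification of $\sH$ in case (O), and its underlying complex Hilbert space
otherwise. Put $(u,\tau):=(U^2,\pi)$ in case (T) and $(u,\tau):=(U,2\pi)$ otherwise, so that $u$
is a unitary operator on $\sV$. We consider the groups
\[
\cL_\phi(K):=\{g\in C^\infty(\R,K): g(t+\tau)=\phi^{-1}(g(t))\}\quad\text{and}\quad
\bar G:=\cL_\phi(K)\rtimes\R,
\]
where $\R$ acts by translations. On $\fk$ we use the scalar product $-\tr_\sV(XY)$ in case (A)
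and $-\frac12\tr_\sV(XY)$ otherwise. For loops we put
$\la\xi,\eta\ra:=\frac1\tau\int_0^\tau\la\xi(t),\eta(t)\ra\,dt$. The {\it double extension}
$G=\widehat\cL_\phi(K)$ is the $1$-connected central extension of $\bar G$ with Lie algebra
$\g=\R\oplus\cL_\phi(\fk)\oplus\R$,
\[
[(z_1,\xi_1,t_1),(z_2,\xi_2,t_2)]=(\la\xi_1',\xi_2\ra,\ [\xi_1,\xi_2]+t_1\xi_2'-t_2\xi_1',\ 0).
\]
Other normalizations of the period and the scalar product give isomorphic groups.

Neeb \cite[Thm.~1]{Ne14} classified the irreducible semibounded representations of $G$ when $\phi$
is the identity or one of three standard involutions. In \cite[Problem~7.1]{Ne14} he asked for the
classification for all automorphisms of finite order, and what happens for general ones.
Our first theorem answers both questions.

We call $\phi$ {\it diagonalizable} if $u$ has an orthonormal eigenbasis. In that case $\g$ has a
Cartan subalgebra $\ft_\g=\R\oplus\ft\oplus\R$, with Weyl group $\hW$ and root group $\hQ$
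(Section~\ref{sec:1}). The {\it level} of a weight is its value on $c:=(i,0,0)$.

\begin{thmi}\label{thm:1}
Let $K$ be any $1$-connected infinite-dimensional simple Hilbert--Lie group, $\phi$ any
automorphism of $K$, and $G=\widehat\cL_\phi(K)$.
\begin{itemize}
\item[\rm(i)] If no positive power of $\phi$ is inner, then every semibounded representation of $G$
factors through the quotient $\R$.
\item[\rm(ii)] Otherwise $\phi$ is diagonalizable. The irreducible semibounded representations are
then the characters of the quotient $\R$ and representations $\pi_\lambda$, where $\lambda$ runs
through all continuous integral weights of non-zero level. The weight set of $\pi_\lambda$ is
\[ \cP_\lambda=\conv(\hW\lambda)\cap(\lambda+\hQ),\quad\text{with}\quad
\Ext(\conv\cP_\lambda)=\hW\lambda, \]
and $\pi_\lambda\cong\pi_{\lambda'}$ if and only if $\lambda'\in\hW\lambda$.
\item[\rm(iii)] In the situation of {\rm(ii)} non-zero levels do occur. An integer $k\neq0$ occurs
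if and only if $u^k-\zeta\mathbf 1$ is Hilbert--Schmidt for some $\zeta\in\T$ subject to the
following conditions:
\begin{equation}\label{eq:level}
\text{\rm(A) none},\qquad \text{\rm(O) }\zeta=\pm1,\qquad
\text{\rm(S) }\zeta=1\text{ \rm and $k$ even},\qquad \text{\rm(T) }\zeta=(-1)^k.
\end{equation}
\item[\rm(iv)] Every semibounded representation of $G$ is a direct sum of representations
$\pi\otimes\chi$, where $\pi$ is irreducible and semibounded and $\chi$ is a norm-continuous
representation of the quotient $\R$.
\end{itemize}
\end{thmi}

Since $\fk$ has many outer derivations, $G$ is only one of many central extensions of $\bar G$.
Our second theorem treats all of them. If $\sH$ is separable, then $\phi$ can be made
diagonalizable without changing the isomorphism class of $\bar G$ or the essential spectrum of $u$
(Lemmas~\ref{lem:inner} and~\ref{lem:diag}). The theorem therefore covers every automorphism of a
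separable $K$. Continuous weights are now replaced by the larger set of {\it admissible} weights.
These are the integral weights whose coordinates are asymptotically a continuous monotone function
of the arguments of the eigenvalues of $u$ (Definition~\ref{def:adm}). We write $\delta$ for the
weight that vanishes on all coroots and takes the value $1$ on $d:=(0,0,i)$.

\begin{thmi}\label{thm:2}
Let $\phi$ be diagonalizable.
\begin{itemize}
\item[\rm(i)] The non-trivial irreducible semibounded projective representations of $\bar G$ are
representations $\bar\pi_\lambda$, where $\lambda$ or $-\lambda$ is admissible. We have
$\bar\pi_\lambda\cong\bar\pi_{\lambda'}$ if and only if $\lambda'\in\hW\lambda+\R\delta$.
\item[\rm(ii)] Such representations exist if and only if the essential spectrum of $u$ is not all
of $\T$.
\item[\rm(iii)] The Hilbert space of any semibounded projective representation of $\bar G$ is an
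orthogonal sum of invariant subspaces on which it has the form $\bar\pi\otimes\chi$. Here
$\bar\pi$ is trivial or one of the $\bar\pi_\lambda$, and $\chi$ is a norm-continuous
representation of the quotient $\R$.
\end{itemize}
\end{thmi}

{\bf Structure of the paper:}
Section~\ref{sec:1} describes the groups and exhausts a dense subalgebra of $\g_\C$ by affine
Kac--Moody algebras. In Section~\ref{sec:2} we show that a weight is admissible exactly when it
satisfies a gap condition after a Hilbert--Schmidt perturbation of $d$. In Section~\ref{sec:3} the
gap yields energy bounds that are uniform in the rank, and hence the representations
$\bar\pi_\lambda$. Section~\ref{sec:4} proves the converse. There we cannot follow \cite{Ne14},
where the representation is holomorphically induced from an extremal eigenspace of $d$. That method
uses the periodicity of the translation action and the triviality of the center of $\fk^\phi$,
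and both may fail here. We show instead that the $\ft$-weights of a semibounded representation
form a uniformly discrete subset of a Hilbert space. A perturbation of $d$ then separates one of
them from all others by a spectral gap (Appendix~\ref{app:a}). Section~\ref{sec:5} completes the
proofs and makes the parameters explicit in case (A).

After \cite{Ne14}, the closest results are due to Marquis and Neeb. For $\phi$ of finite order they
identify $\g$ with a standard affinization carrying a modified derivation \cite{MN17a}. They also
determine the highest weight modules on which a diagonal derivation is bounded from below
\cite{MN17b}. Their criterion involves $\ell^1$-perturbations, where ours involves
$\ell^2$-perturbations and a gap. These papers concern highest weight modules of Lie algebras and do
not classify semibounded group representations. The use of the Weyl--von Neumann Theorem to produce
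a Cartan subalgebra appears, for the groups $\UU_2(\sH)\rtimes\R$, in the work of Neeb and Russo
\cite{NR24}. For invariant cones in twisted loop algebras see \cite{Ne20}. Our main tools are the
extremal weight modules of \cite{Ne10}, an inequality of Kac and Peterson \cite{KP84}, the
integration theorem of Toledano Laredo \cite{TL99}, and Zellner's Smooth Vector Theorem
\cite{NSZ17}.

\subsection*{Notation}
We put $D:=(0,0,1)$, so that $d=iD$ and $\bar\g=\cL_\phi(\fk)\rtimes\R D$. Our $d$ is the negative
of the one in \cite{Ne14}, which lets us follow the conventions of \cite{Ka90}. On a complexified
Lie algebra we write $(X+iY)^*:=-X+iY$. The norm $\|\xi\|$ of a loop is its $L^2$-norm. We write
$\ell^2=\ell^2(J,\R)$, with standard basis $(\eps_j)$, and $\Z^{(J)}$, $\R^{(J)}$ for the finitely
supported functions on $J$.

\section{Twisted loop groups and their root systems}\label{sec:1}

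\subsection{Central extensions}

We have $\pi_1(K)=\pi_2(K)=0$ and $\pi_3(K)\cong\Z$. By the homotopy sequence of the evaluation at
$0$, the Fr\'echet--Lie group $\bar G$ is $1$-connected and $\pi_2(\bar G)$ is cyclic
(\cite[Prop.~3.5, Rem.~3.6]{NW09}, \cite[Rem.~3.1]{Ne14}). So every continuous real $2$-cocycle on
$\bar\g$ has a discrete period group. By \cite[Thm.~7.9]{Ne02} it integrates to a $1$-connected
central extension of $\bar G$ by $\R$ or $\T$. For $G$ the kernel is a circle: the period
computation in the proof of \cite[Thm.~3.4]{Ne14} takes place on based loops and does not use that
$\phi$ has finite order. All these groups are regular, so Lie algebra homomorphisms into their Lie
algebras integrate to homomorphisms on $1$-connected groups (\cite[38.6, 40.3]{KM97}).

\begin{defn}\label{def:proj}
Let $G^\sharp$ be a central Lie group extension of $\bar G$ by $\R$ or $\T$, and let $\pi$ be a
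semibounded representation of $G^\sharp$ in which the kernel acts by scalars. The induced
homomorphism $\bar G\to\mathrm{PU}(\cH)$ is called a {\it semibounded projective representation}.
\end{defn}

\begin{lem}\label{lem:inner}
If $\phi$ and $\psi$ differ by an inner automorphism, then the corresponding groups $\bar G$ are
isomorphic, and so are the groups $G$. The isomorphisms preserve $c$ and the projection onto $\R$.
\end{lem}

\begin{proof}
Write $\psi^{-1}=g\,\phi^{-1}(\cdot)\,g^{-1}$ with $g\in K$. As $K$ is connected, there is a smooth
curve $\gamma\colon\R\to K$ with $\gamma(t+\tau)=g\,\phi^{-1}(\gamma(t))$. Conjugation by $\gamma$
in $C^\infty(\R,K)\rtimes\R$ maps $\cL_\phi(K)\rtimes\R$ onto $\cL_\psi(K)\rtimes\R$. With
$a:=\gamma^{-1}\gamma'\in\cL_\phi(\fk)$, its differential lifts to the isomorphism
\[ (z,\xi,t)\mapsto\big(z+\la a,\xi\ra-\tfrac t2\|a\|^2,\ \Ad(\gamma)(\xi-ta),\ t\big) \]
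of the double extensions.
\end{proof}

\subsection{Diagonalizable automorphisms}

In cases (O) and (S), let $\sigma$ be the antiunitary operator on $\sV$ that defines the real,
resp., quaternionic structure. In case (T) put $\sigma:=U$. Then $\sigma$ commutes with $u$. If
$\sV_+$ is the spectral subspace of $u$ for the open upper half circle, then
\begin{equation}\label{eq:split}
\sV=\sV_+\oplus\sigma\sV_+\oplus\ker(u-\mathbf 1)\oplus\ker(u+\mathbf 1),
\end{equation}
and $\sigma^2=\pm\mathbf 1$ on each of the last two summands. In case (A) put $\sV_+:=\sV$.

\begin{lem}\label{lem:diag}
If $\sH$ is separable, then $\phi$ differs from a diagonalizable automorphism by an inner one.
This change perturbs $u$ by a Hilbert--Schmidt operator.
\end{lem}

\begin{proof}
Apply the Weyl--von Neumann Theorem (\cite[Thm.~X.2.1]{Kat76}) to a bounded logarithm of
$u|_{\sV_+}$. It gives an element $g_+$ of the connected group $\UU_2(\sV_+)$ such that
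$g_+u|_{\sV_+}$ is diagonalizable. Extend $g_+$ to an operator $g$ on $\sV$: use
$\sigma g_+\sigma^{-1}$ on $\sigma\sV_+$ in cases (O) and (S), and the identity everywhere else.
Then $g$ lies in the identity component of $\UU_2(\sH)$. After replacing $U$ by $gU$, the new
operator $u$ equals $g_+u$ on $\sV_+$. Its restriction to $\sigma\sV_+$ is antiunitarily equivalent
to this one, and it is unchanged on the last two summands of \eqref{eq:split}.
\end{proof}

{\it Until the end of Section~\ref{sec:4} we assume that $\phi$ is diagonalizable.}
In case (A) choose an orthonormal eigenbasis $(e_j)_{j\in J}$. In the other cases \eqref{eq:split}
provides an orthonormal eigenbasis consisting of pairs $e_j,\sigma e_j$ $(j\in J)$ and of vectors
$w_p$ $(p\in\Pi\subseteq\{0,\frac12\})$ with $\sigma w_p=w_p$ and $uw_p=e^{2\pi ip}w_p$. Here
$\Pi=\emptyset$ in case (S) and $\Pi\subseteq\{0\}$ in case (T). Fix $x\in\R^J$ with
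\[ ue_j=e^{2\pi ix_j}e_j. \]
We identify $h\in\ell^2$ with the operator that has the eigenvalues $h_j$, $-h_j$, $0$ on $e_j$,
$\sigma e_j$, $w_p$. This embeds $\ft:=i\ell^2$ isometrically in $\fk^\phi\subseteq\cL_\phi(\fk)$.

\subsection{Root decomposition}

We regard an affine function $\alpha(y)=\la\bar\alpha,y\ra+n_\alpha$ on $\R^J$, with
$\bar\alpha\in\R^{(J)}$, as a linear functional on $(\ft_\g)_\C$ by setting $\alpha(c):=0$ and
$\alpha(d+h):=\alpha(x+h)$ for $h\in\ell^2$. Thus $\delta$ is the constant function $1$.

Put $\theta(X):=-\sigma X^*\sigma^{-1}$. In cases (O) and (S), $\fk_\C$ is the fixed point algebra
of $\theta$, and in case (T), $\theta$ is the complex linear extension of $\phi$. Let $E$ be a matrix
unit of our basis and $\nu\in\R$ with $uEu^{-1}=e^{2\pi i\nu}E$. The joint eigenspaces of $\ft$ and
$d$ in $\cL_\phi(\fk)_\C$ are spanned by the loops
\[
\text{(A): } e^{-i\nu t}E,\qquad \text{(O), (S): } e^{-i\nu t}(E+\theta E),\qquad
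\text{(T): } e^{-i\nu t}(E+e^{-i\pi\nu}\theta E),
\]
on which $d$ has the eigenvalue $\nu$. The matrix unit mapping $\sigma e_j$ to $e_j$ satisfies
$\theta E=-E$, $E$, $-e^{2\pi ix_j}E$ in cases (O), (S), (T). Hence the set $\Delta$ of
{\it real} (non-constant) roots is as follows, where $j\neq l$, $n\in\Z$ and $p\in\Pi$:
\[
\begin{array}{llll}
\text{(A)} & y_j-y_l+n;\\
\text{(O)} & \pm y_j\pm y_l+n, & \pm y_j+p+n;\\
\text{(S)} & \pm y_j\pm y_l+n, & & \pm2y_j+n;\\
\text{(T)} & \pm y_j\pm y_l+n, & \pm y_j+p+n, & \pm2y_j+2n+1.
\end{array}
\]
The remaining roots are constants. Each real root space is spanned by a vector $X_\alpha$, which we
normalize so that $X_\alpha^*=X_{-\alpha}$ and
\begin{equation}\label{eq:coroot}
[X_\alpha,X_{-\alpha}]=\check\alpha:=\frac2{\|\bar\alpha\|^2}\big(\bar\alpha+\alpha(x)c\big).
\end{equation}
These three elements span the complexification of a subalgebra $\mathfrak{su}_2\subseteq\g$. The
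group $\hW$ is generated by the reflections $\lambda\mapsto\lambda-\lambda(\check\alpha)\alpha$,
and $\hQ:=\Z\Delta$.

Let $F\subseteq J$ be finite with $|F|\geq4$. Let $\sV_F$ be spanned by $e_j$, $\sigma e_j$
$(j\in F)$ and the $w_p$, and let $\fk_F$ be the commutator algebra of
$\{X\in\fk:X\sV_F^\perp=0\}$. It is simple, compact and $\phi$-invariant. Let
$\fp_F\subseteq\cL_\phi(\fk_F)_\C$ be the span of the eigenvectors of $d$, and put
\[ \g_F':=\C c\oplus\fp_F,\qquad \g_F:=\g_F'\oplus\C d,\qquad
\fh_F:=\C c\oplus(\ft\cap\fk_F)_\C\oplus\C d. \]
Apply the formula of Lemma~\ref{lem:inner} with $\gamma(t)=\exp(ith)$, where $h=x|_F$ (minus its
mean value in case (A)). It turns $\phi|_{\fk_F}$ into an automorphism of order at most $2$.
Therefore $\g_F$ is an affine Kac--Moody algebra with Cartan subalgebra $\fh_F$
(\cite[Thms.~7.4, 8.3, 8.5]{Ka90}), and $X\mapsto-X^*$ is its compact involution by
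\eqref{eq:coroot}. Moreover, $\g_F'$ is the universal central extension of $\fp_F$ (\cite{Wi82}).

We write $\fp$, $\g'_\alg$, $\g_\alg$ and $\fh$ for the unions over all $F$. The first two are
generated by the $X_\alpha$.

\begin{lem}\label{lem:dense}
The algebra $\fp$ is dense in $\cL_\phi(\fk)_\C$, and $\exp(\fp\cap\cL_\phi(\fk))$ generates a dense
subgroup of $\cL_\phi(K)$.
\end{lem}

\begin{proof}
The compressions of a loop to the spaces $\sV_F$ converge to it uniformly with all derivatives.
In cases (A) and (T), a compressed loop $\xi$ is in turn the limit of the traceless twisted loops
$\xi-\frac{\tr\xi}{\dim\sV_{F'}}\mathbf 1_{\sV_{F'}}$ as $F'$ grows. By Fourier expansion, $\fp_F$
is dense in $\cL_\phi(\fk_F)_\C$. The second assertion follows because $\cL_\phi(K)$ is connected
and locally exponential.
\end{proof}

\section{Weights}\label{sec:2}

\subsection{Integral and continuous weights}

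An {\it integral weight} is a linear functional $\lambda$ on $\fh$ with $\lambda(d)\in\R$ and
$\lambda(\check\alpha)\in\Z$ for all $\alpha\in\Delta$. We always write $k:=\lambda(c)$ and define
$m\in\R^J$ by $\lambda(h)=\la m-kx,h\ra$ for $h\in\fh\cap\ell^2$. In case (A), $m$ is determined only
up to an additive constant. By \eqref{eq:coroot},
\begin{equation}\label{eq:pairing}
\lambda(\check\alpha)=\frac2{\|\bar\alpha\|^2}\big(\la\bar\alpha,m\ra+kn_\alpha\big).
\end{equation}
The list of roots shows that integrality means $k\in\Z$ and $m\in(\kappa+\Z)^J$ for some
$\kappa\in\R$, where $k$ and $\zeta:=e^{2\pi i\kappa}$ satisfy \eqref{eq:level}.

We call $\lambda$ {\it continuous} if it extends continuously to the closure $(\ft_\g)_\C$ of $\fh$.
This means that $m-kx\in\ell^2$, for a suitable choice of the constant in case (A).

\begin{lem}\label{lem:level}
Continuous integral weights of level $k\in\Z$ exist if and only if $u^k-\zeta\mathbf 1$ is
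Hilbert--Schmidt for some $\zeta$ as in \eqref{eq:level}. This holds for some $k\neq0$ if and only
if a positive power of $\phi$ is inner.
\end{lem}

\begin{proof}
There is an $m\in(\kappa+\Z)^J$ with $m-kx\in\ell^2$ if and only if
$\sum_j|e^{2\pi ikx_j}-\zeta|^2<\infty$. This proves the first assertion. The inner automorphisms
are the conjugations by the identity component of $\UU_2(\sH)$, which has index at most $2$. So the
condition for $k$ implies that $\phi^{2k}$ is inner. Conversely, if $\phi^N$ is inner, then
$u^N-\zeta\mathbf 1$ is Hilbert--Schmidt for some $\zeta\in\T$. Outside case (A), conjugation by
$\sigma$ shows that $\zeta=\pm1$. Hence the condition holds for $k=2N$.
\end{proof}

\subsection{Admissible weights}

\begin{defn}\label{def:adm}
(a) An integral weight $\lambda$ is {\it admissible} if $k>0$ and there is a continuous
non-decreasing function $f\colon\R\to\R$, odd unless we are in case (A), such that
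\[ f(s+1)=f(s)+k\quad\text{and}\quad (m_j-f(x_j))_{j\in J}\in c_0(J). \]

(b) An integral weight $\lambda$ {\it has a gap at} $y\in\R^J$ if there is an $\eps>0$ such that
$\alpha(y)\geq\eps$ for all $\alpha\in\Delta$ with $\lambda(\check\alpha)>0$.
\end{defn}

Continuous integral weights of positive level are admissible, with $f(s)=ks$. Admissibility is
preserved by $\hW$, because a reflection changes only finitely many $m_j$.

\begin{prop}\label{prop:gap}
An integral weight $\lambda\notin\R\delta$ is admissible if and only if it has a gap at some
$y\in x+\ell^2$. In this case $m-ky$ is bounded.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of maps of $\R^2$ generated by $(s,r)\mapsto(s+1,r+k)$ and, outside
case (A), by $(s,r)\mapsto(-s,-r)$. For $y\in\R^J$ let $O_j$ be the $\Gamma$-orbit of $(y_j,m_j)$.

Suppose that $\lambda$ has a gap at $y\in x+\ell^2$, with constant $\eps\leq1$. Pick $\alpha$ with
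$\lambda(\check\alpha)>0$. If $k\leq0$, then $\lambda$ is positive on the coroots of all roots
$\alpha-2n$, $n\in\N$, which contradicts the gap. So $k>0$. Consider, for $(s,r)\in O_j$ and
$(s',r')\in O_l$, the implication
\begin{equation}\label{eq:mono}
r>r'\ \Longrightarrow\ s-s'\geq\eps .
\end{equation}
For $j\neq l$ it holds because $(s-s',r-r')=(\alpha(y),\lambda(\check\alpha))$ for a root $\alpha$.
It also holds if the two points differ by a translation in $\Gamma$. So it can fail only for $j=l$
and, after a translation, for two points $(p,kp)\pm(a,b)$ with $p\in\{0,\frac12\}$, $b>0$ and
$a<\eps/2$. If this happened for a second index with the same $p$ and with data $(a',b')$, then
$(p,kp)+(a,b)$ and $(p,kp)-(a',b')$ would violate the case $j\neq l$.

After discarding at most two indices, \eqref{eq:mono} thus holds on the union of the $O_j$. This
union is the graph of a non-decreasing function on a subset of $\R$ that takes equal values at points
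of distance less than $\eps$. Extend it by continuity to the closure, and affinely to the
complementary intervals. We obtain a continuous non-decreasing $f$ with $\Gamma$-invariant graph and
$m_j=f(y_j)$ for almost all $j$. Since $f$ is uniformly continuous, $\lambda$ is admissible.

Conversely, let $\lambda$ be admissible. As $f$ is surjective, we can change finitely many entries of
$x$ to obtain $y$ with $|f(y_j)-m_j|\leq\frac14$ for all $j$. Then $|f(s)-r|\leq\frac14$ on all
$O_j$. By \eqref{eq:pairing}, for each $\alpha\in\Delta$ there are points $(s,r)$, $(s',r')$ in these
orbits such that $(\alpha(y),\lambda(\check\alpha))$ is one of
\[ (s-s',\,r-r'),\qquad (\tfrac12(s-s'),\,r-r'),\qquad (s-s',\,\tfrac12(r-r')). \]
If $\lambda(\check\alpha)>0$, then $r-r'\geq1$ and so $f(s)-f(s')\geq\frac12$. Monotonicity and
uniform continuity of $f$ give a positive lower bound for $s-s'$ that does not depend on $\alpha$.

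The last assertion holds because $f(s)-ks$ is periodic.
\end{proof}

\subsection{Extremal weight modules}

The next proposition is essentially \cite[Thms.~4.10, 4.11]{Ne10}. We recall the argument because
we need the details of the construction.

\begin{prop}\label{prop:module}
Let $\lambda$ be an integral weight of level $k>0$. There is a unitary $\g_\alg$-module
$L(\lambda)$, generated by a unit vector $v=v_\lambda$ of weight $\lambda$, such that for
$\alpha\in\Delta$
\begin{equation}\label{eq:extremal}
\check\alpha v=\lambda(\check\alpha)v,\quad\text{and}\quad X_\alpha v=0\ \text{ if }\
\lambda(\check\alpha)\geq0 .
\end{equation}
It has the following properties.
\begin{itemize}
\item[\rm(i)] A unitary $\g'_\alg$-module generated by a unit vector $v$ satisfying
\eqref{eq:extremal} is isometrically isomorphic to $L(\lambda)$, with $v$ corresponding to
$v_\lambda$.
\item[\rm(ii)] Each $L_F:=U(\g_F)v_\lambda$ is an irreducible integrable module with highest weight
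vector $v_\lambda$, for a suitable choice of simple roots of $\g_F$.
\item[\rm(iii)] Every weight is of the form $\lambda-\beta$, where $\beta$ is a sum of roots $\alpha$,
real or constant, with $\alpha(m/k)>0$. The weight $\lambda$ has multiplicity one.
\item[\rm(iv)] The weight set is $\cP_\lambda=\conv(\hW\lambda)\cap(\lambda+\hQ)$, we have
$\Ext(\conv\cP_\lambda)=\hW\lambda$, and $L(w\lambda)\cong L(\lambda)$ for $w\in\hW$.
\end{itemize}
\end{prop}

\begin{proof}
Since $k>0$, the restriction $\lambda|_{\fh_F}$ is dominant for some choice of simple roots of
$\g_F$. The irreducible module $L_F$ with this highest weight is unitary (\cite[Thm.~11.7]{Ka90}),
and its highest weight vector satisfies \eqref{eq:extremal} for the roots of $\g_F$. Conversely, a
unit vector satisfying \eqref{eq:extremal} in a unitary module generates a highest weight module of
$\g'_F$ with non-degenerate contravariant form, hence a copy of $L_F$. So the $L_F$ form a direct
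system, and its limit satisfies (i) and (ii).

The line $\C v_\lambda$ is stable under $\fh$ and all root spaces with $\alpha(m/k)\geq0$, so (iii)
follows from the Poincar\'e--Birkhoff--Witt Theorem. The formula for $\cP_\lambda$ follows from
\cite[Prop.~11.3(a)]{Ka90}, applied to each $L_F$. By (iii), $\lambda$ is an extreme point, and hence
the extreme points are the elements of $\hW\lambda$. Finally, a unit vector of weight $w\lambda$
generates $L(\lambda)$ and satisfies \eqref{eq:extremal} for $w\lambda$.
\end{proof}

\section{From admissible weights to semibounded representations}\label{sec:3}

\subsection{Energy bounds}

Let $\lambda$ be an integral weight of level $k>0$. For $y\in\R^J$ let $H_y$ be the operator on
$L(\lambda)$ that acts on the weight space of $\lambda-\beta$ by $\beta(y)$. For $X\in\g_\alg$ put
\[ \rho(X)v:=Xv-\la Xv_\lambda,v_\lambda\ra v . \]
Then $\rho(c)=0$ and $\rho(d)=-H_x$, and $\rho$ is a projective representation of $\fp\oplus\C d$.
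The following lemma is a form of the moment map inequality of Kac and Peterson \cite{KP84}. Its
value for us is that the constant does not depend on $F$.

\begin{lem}\label{lem:KP}
For $\xi\in\fp$ and unit vectors $v\in L(\lambda)$ we have
$|\la\rho(\xi)v,v\ra|^2\leq2k\|\xi\|^2\la H_{m/k}v,v\ra$.
\end{lem}

\begin{proof}
Choose $F$ with $\xi\in\fp_F$ and $v\in L_F$. On $\g_F$ we use the invariant bilinear form with
$(\eta|\eta^*)=\|\eta\|^2$ for $\eta\in\fp_F$, for which $c$ and $d$ are isotropic, orthogonal to
$\fp_F$, and satisfy $(c|d)=1$. For $\beta$ in the real span of the roots we then have
$(\beta|\beta)=\|\bar\beta\|^2$ and $(\lambda|\beta)=k\beta(m/k)$.

Let $\Omega$ be the Casimir operator and $\varrho$ the Weyl vector. The module $L_F\otimes L_F$ is an
orthogonal sum of irreducible modules with dominant highest weights $\Lambda=2\lambda-\gamma$, where
$\gamma$ is a sum of positive roots (\cite[Thm.~10.7]{Ka90}). By \cite[Cor.~2.6]{Ka90}, $\Omega$ acts
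on such a summand by
\[ (\Lambda+2\varrho|\Lambda)=(2\lambda+2\varrho|2\lambda)-(\gamma|2\lambda+\Lambda+2\varrho)
\leq2(\lambda+2\varrho|\lambda)+2(\lambda|\lambda). \]
On the other hand $\Omega=\Omega\otimes\mathbf 1+\mathbf 1\otimes\Omega+2\Omega_2$, with
$\Omega_2=\sum_ah_a\otimes h^a+\sum_YY\otimes Y^*$. Here $(h_a)$, $(h^a)$ are dual bases of $\fh_F$,
and $Y$ runs through orthonormal bases of all root spaces. Thus $\Omega_2\leq(\lambda|\lambda)$.

Write the functional $h\mapsto\la hv,v\ra$ on $\fh_F$ as $\lambda-\beta$. Then
$\beta(m/k)=\la H_{m/k}v,v\ra$, and $\la\rho(h)v,v\ra=-\la\bar\beta,h\ra$ for
$h\in\fh_F\cap\ell^2$. Evaluating $\Omega_2$ on $v\otimes v$ gives
$(\lambda-\beta|\lambda-\beta)+\sum_Y|\la Yv,v\ra|^2\leq(\lambda|\lambda)$, that is,
\[ \|\bar\beta\|^2+\sum_Y|\la Yv,v\ra|^2\leq2k\la H_{m/k}v,v\ra . \]
The left hand side is the squared norm of the functional $\eta\mapsto\la\rho(\eta)v,v\ra$ on
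$\fp_F$.
\end{proof}

\begin{lem}\label{lem:bounds}
Suppose that $\lambda$ has a gap at $y\in x+\ell^2$, and put $A:=\mathbf 1+H_y$. Then $H_y\geq0$ and
$\ker H_y=\C v_\lambda$. There are a constant $C$ and continuous seminorms $p_n$ on
$\cL_\phi(\fk)_\C$ such that, for $\xi\in\fp$, $v\in L(\lambda)$ and $n\geq0$,
\begin{gather}
|\la\rho(\xi)v,v\ra|\leq C\|\xi\|\la Av,v\ra,\label{eq:form}\\
\|A^n\rho(\xi)v\|+\|A^n[A,\rho(\xi)]v\|\leq p_n(\xi)\|A^{n+1}v\|.\label{eq:sobolev}
\end{gather}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:gap}, $b:=2\|m/k-y\|_\infty$ is finite. A real root with $\alpha(m/k)>0$
satisfies $\alpha(y)\geq\eps$, and therefore
$\alpha(m/k)\leq\alpha(y)+b\leq(1+b/\eps)\alpha(y)$. For constant roots $\alpha(m/k)=\alpha(y)$. Now
Proposition~\ref{prop:module}(iii) yields $0\leq H_{m/k}\leq(1+b/\eps)H_y$ and
$\ker H_y=\C v_\lambda$. So \eqref{eq:form} follows from Lemma~\ref{lem:KP}.

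By polarization, $\|A^{-1/2}\rho(\xi)v\|\leq2C\|\xi\|\|A^{1/2}v\|$. We have
$[A,\rho(\xi)]=\rho(\partial\xi)$, where $\partial\xi:=-i\xi'-[y-x,\xi]$ defines a continuous
operator on $\cL_\phi(\fk)_\C$ that preserves $\fp$. From
$A^n\rho(\xi)=\sum_r\binom nr\rho(\partial^r\xi)A^{n-r}$ we obtain
\[ \|A^{n-1/2}\rho(\xi)v\|\leq2C\sum_{r=0}^n\binom nr\|\partial^r\xi\|\ \|A^{n+1/2}v\|. \]
Apply the Three Lines Theorem to the exponential sums $z\mapsto\la A^{z-1}\rho(\xi)A^{-z}v,w\ra$,
$v,w\in L(\lambda)$, on the strip $|\operatorname{Re}z-n-1|\leq\frac12$. This bounds the first term
in \eqref{eq:sobolev}. Replacing $\xi$ by $\partial\xi$ bounds the second.
\end{proof}

\subsection{Integration}

We use the following result of Toledano Laredo \cite[Sects.~4.2, 5.2]{TL99}. Let $A\geq\mathbf 1$ be
selfadjoint and $\cD:=\bigcap_n\cD(A^n)$. Let $\rho$ be a representation of the Lie algebra of a
$1$-connected Fr\'echet--Lie group by skew-symmetric operators on $\cD$, satisfying
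\eqref{eq:sobolev} with continuous seminorms $p_n$. Then $\rho$ integrates to a unitary
representation for which $\cD$ is an invariant space of smooth vectors. In particular, $\cD$ is a
core for all generators.

\begin{thm}\label{thm:exist}
For admissible $\lambda$, the module $L(\lambda)$ integrates to an irreducible semibounded
projective representation $\bar\pi_\lambda$ of $\bar G$ on its completion $\cH_\lambda$. If
$\lambda$ is continuous, it integrates to an irreducible semibounded representation $\pi_\lambda$ of
$G$. In both cases $L(\lambda)$ is a core for all generators, and the representation depends only on
the module $L(\lambda)$.
\end{thm}

\begin{proof}
Choose $y$ by Proposition~\ref{prop:gap}, and let $A$ now denote the closure of $\mathbf 1+H_y$.
As $L(\lambda)$ is spanned by eigenvectors of $A$, it is dense in the Fr\'echet space $\cD$. By
\eqref{eq:sobolev} and Lemma~\ref{lem:dense}, $\rho$ extends to a continuous bilinear map
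$\cL_\phi(\fk)_\C\times\cD\to\cD$. Each $h\in\ell^2$ acts on the weight space of $\lambda-\beta$ by
$-\la\bar\beta,h\ra$. Hence $\rho(d):=-H_y-\rho(y-x)$ extends the operator $-H_x$ to $\cD$.

Now $\rho$ is defined on all of $\bar\g$ and satisfies estimates of the form \eqref{eq:sobolev}. By
continuity, $[\rho(X),\rho(Y)]-\rho([X,Y])=i\omega(X,Y)\mathbf 1$ with a continuous real cocycle
$\omega$. So $\rho$ defines a representation of the corresponding central extension of $\bar\g$.
Toledano Laredo's theorem integrates it to the $1$-connected group $G^\sharp$.

If $\lambda$ is continuous, then so is the functional $X\mapsto\la Xv_\lambda,v_\lambda\ra$, since
it is the composition of $\lambda$ with the projection onto $(\ft_\g)_\C$. Adding it to $\rho$ gives a
representation of $\g$ that extends the module structure of $L(\lambda)$. It integrates to $G$ for
the same reason.

Put $D_y:=D-i(y-x)$. By \eqref{eq:form}, we have $i\rho(tD_y+\xi)\leq-tH_y+\frac12A\leq\frac12$ on
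the open set where $t>\frac12$ and $C\|\xi\|<\frac12$. So the representations are semibounded. They
are irreducible because the cyclic vector $v_\lambda$ spans an eigenspace of the generator of $D_y$.
Finally, $L(\lambda)$ is a core because it is dense in $\cD$. Thus the module determines the
representation on the one-parameter groups of $\g_\alg\cap\g$, and these generate a dense subgroup.
\end{proof}

For negative level we define $\bar\pi_\lambda$ and $\pi_\lambda$ as the duals of
$\bar\pi_{-\lambda}$ and $\pi_{-\lambda}$. For $\lambda\in\R\delta$ we put $L(\lambda):=\C$. Then
$\bar\pi_\lambda$ is trivial and $\pi_\lambda$ is a character of the quotient $\R$.

\section{From semibounded representations to admissible weights}\label{sec:4}

In this section $(\pi,\cH)$ is a non-zero representation of a group $G^\sharp$ as in
Definition~\ref{def:proj}. The cone $W_\pi$ is then the inverse image of an open invariant convex
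cone $W\subseteq\bar\g$.

\subsection{Invariant cones}

\begin{prop}\label{prop:cone}
Every non-empty open invariant convex cone $W\subseteq\bar\g$ contains $D+\cL_\phi(\fk)$ or
$-D+\cL_\phi(\fk)$.
\end{prop}

\begin{proof}
Replacing $W$ by $-W$ if necessary, we may assume that the open convex set
$W_1:=\{\xi:D+\xi\in W\}$ is not empty. It is invariant under the affine action
$\xi\mapsto\Ad(g)\xi-g'g^{-1}$ of $\cL_\phi(K)$. The directions of the lines contained in $W_1$ form
a closed subspace $\mathfrak e$ with $W_1+\mathfrak e=W_1$. It is $\Ad$-invariant, hence an ideal.

By Lemma~\ref{lem:dense}, $W_1$ contains some $\xi\in\fp_F$. For distinct $j,l\notin F$ put
$h:=\eps_j-\eps_l$. Then $\exp(2\pi ih)=\mathbf 1$ in $K$, because $h$ is the coroot of a subalgebra
$\mathfrak{su}_2\subseteq\fk$. The loops $g_n(t):=\exp(2nt\,ih)$, $n\in\Z$, therefore lie in
$\cL_\phi(K)$. They commute with $\xi$, so $\xi-2n\,ih\in W_1$ for all $n$, and $ih\in\mathfrak e$.

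Consequently $\mathfrak e_\C$ contains $X_\alpha$ and $\bar\alpha$ whenever
$\la\bar\alpha,h\ra\neq0$. Repeating this step and using the irreducibility of $\Delta$, we find that
it contains all $X_\alpha$, hence $\fp$. Thus $W_1=\mathfrak e=\cL_\phi(\fk)$.
\end{proof}

{\it Passing to the dual representation if necessary, we assume from now on that $D\in W$.}

\subsection{The weight decomposition}

By the universal property of the algebras $\g'_F$, the map $\g'_\alg\to\bar\g_\C$ has a unique lift
to a homomorphism $\iota\colon\g'_\alg\to\g^\sharp_\C$. By uniqueness, $\iota$ commutes with $*$. It
makes $\cH^\infty$ a unitary $\g'_\alg$-module. Each coroot acts with integral spectrum, because the
corresponding $\mathfrak{su}_2$ integrates to a homomorphism $\SU_2\to G^\sharp$.

Let $\ft^\sharp\subseteq\g^\sharp$ be the inverse image of $\ft\oplus\R D$. For $T\in\ft^\sharp$, the
element $[T,\iota X_\alpha]-\alpha(T)\iota X_\alpha$ is central. The Jacobi identity gives first
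$[T,\iota\check\alpha]=0$ and then, since
$\iota X_\alpha=\frac12[\iota\check\alpha,\iota X_\alpha]$,
\begin{equation}\label{eq:shift}
[T,\iota X_\alpha]=\alpha(T)\,\iota X_\alpha .
\end{equation}
As the $\bar\alpha$ span a dense subspace of $\ell^2$, it also follows that $\ft^\sharp$ is abelian.
We use a continuous linear section to view $\ft\oplus\R D$ as a subspace of $\ft^\sharp$, the
obvious one if $G^\sharp=G$.

Let $H$ be the selfadjoint closure of $-\dd\pi(d)$, and $E_0:=\inf\Spec H$. Since $D\in W$, the
operators $\dd\pi(d\pm h)$ have a common upper bound for small $h\in\ell^2$. So $E_0>-\infty$, and
there is a constant $C$ with
\begin{equation}\label{eq:tbound}
|\la\dd\pi(h)v,v\ra|\leq C\|h\|\,\la(H-E_0+1)v,v\ra\quad\text{for }h\in\ell^2,\ v\in\cH^\infty.
\end{equation}
Zellner's Smooth Vector Theorem \cite[Sect.~3.2]{NSZ17} states that, for each $X\in W_\pi$, the
one-parameter group $\pi(\exp tX)$ has the same smooth vectors as $\pi$. Thus all vectors with
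bounded spectral support for the generator of such an $X$ lie in $\cH^\infty$.

For $\mu\in\ell^2$ let $\cH(\mu)$ be the subspace on which $\pi(\exp ih)=e^{i\la\mu,h\ra}$ for all
$h\in\ell^2$. Put
\[ P:=\{\mu:\cH(\mu)\neq0\}\quad\text{and}\quad E(\mu):=\inf\Spec(H|_{\cH(\mu)})-E_0 . \]

\begin{prop}\label{prop:weights}
We have $\cH=\widehat\bigoplus_{\mu\in P}\cH(\mu)$, $P-P\subseteq\Z^{(J)}$, and
$\|\mu\|\leq C(1+E(\mu))$ for $\mu\in P$.
\end{prop}

\begin{proof}
The spectral subspace $\cH_N$ of $H$ for $[E_0,E_0+N]$ consists of smooth vectors. By
\eqref{eq:tbound}, the $\dd\pi(h)$ restrict to commuting bounded selfadjoint operators on it, of
norm at most $C(N+1)\|h\|$. Let $\mathcal K\neq0$ be a closed subspace of $\cH_N$ invariant under
these operators. The spectrum of the unital $C^*$-algebra they generate on $\mathcal K$ is a bounded
subset $S\subseteq\ell^2$, carrying the weak topology.

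The operator $\dd\pi(\eps_j-\eps_l)$ differs from the action of a coroot by a scalar, so its
spectrum lies in one coset of $\Z$. Hence the difference $\nu\in\ell^2$ of two points of $S\cup P$
satisfies $\nu_j-\nu_l\in\Z$ for all $j,l$. As $J$ is infinite, this forces $\nu\in\Z^{(J)}$.

Fix $\mu_0\in S$ and choose $\mu\in S$ maximizing the integer $\|\mu-\mu_0\|^2$. A point of $S$ that
agrees with $\mu$ on the finite support of $\mu-\mu_0$ must equal $\mu$. So $\mu$ is isolated in
$S$, and $\mathcal K$ contains a joint eigenvector. It follows that the joint eigenvectors span a
dense subspace of each $\cH_N$, hence of $\cH$. The last assertion follows from \eqref{eq:tbound}.
\end{proof}

\subsection{Extremal vectors}

\begin{thm}\label{thm:decomp}
The space $\cH$ is an orthogonal sum of invariant subspaces on each of which $\pi$ is projectively
equivalent to some $\bar\pi_\lambda\otimes\chi$. Here $\lambda$ is admissible or lies in $\R\delta$,
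and $\chi$ is a norm-continuous representation of the quotient $\R$. If $G^\sharp=G$, then the
weights $\lambda$ are continuous and the summands are equivalent to $\pi_\lambda\otimes\chi$.
\end{thm}

\begin{proof}
By Zorn's Lemma it suffices to find one such non-zero subspace.

{\it Step 1: a spectral gap.} By Proposition~\ref{prop:weights}, Lemma~\ref{lem:expose} applies to
$(P,E)$ and provides $\mu_1\in P$, $h\in\ell^2$ and $\eps>0$. Put $y:=x+h$, and let $H'$ be the
closure of $-\dd\pi(d+h)$. On $\cH(\mu)$ it equals $H-\la\mu,h\ra$. With
$e:=\inf\Spec(H'|_{\cH(\mu_1)})$, the lemma says that
\begin{equation}\label{eq:isolated}
H'\geq e+2\eps\quad\text{on }\cH(\mu)\text{ for all }\mu\neq\mu_1 .
\end{equation}
Let $M\neq0$ be the spectral subspace of $H'|_{\cH(\mu_1)}$ for $[e,e+\eps]$. It has bounded
spectral support for $H$, so $M\subseteq\cH^\infty$.

For $\alpha\in\Delta$, the operator $X_\alpha|_M$ is bounded by the Closed Graph Theorem. By
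\eqref{eq:shift} it maps $M$ into $\cH(\mu_1+\bar\alpha)$ and intertwines $e^{isH'}$ with
$e^{is(H'+\alpha(y))}$. Its range therefore lies in the spectral subspace
$H'\leq e+\eps-\alpha(y)$. Now \eqref{eq:isolated} shows that
\begin{equation}\label{eq:kill}
X_\alpha M=0\quad\text{whenever}\quad\alpha(y)>-\eps .
\end{equation}

{\it Step 2: the weight.} The coroots act on $M$ by integer scalars. These define an integral weight
$\lambda$, which we normalize by $\lambda(d)=-\la\mu_1,h\ra$. For $v\in M$ we have
\[ \|X_{-\alpha}v\|^2=\|X_\alpha v\|^2+\lambda(\check\alpha)\|v\|^2 . \]
If $\lambda(\check\alpha)>0$, then $X_{-\alpha}M\neq0$, so $\alpha(y)\geq\eps$ by \eqref{eq:kill}.
Thus $\lambda$ has a gap at $y$. By Proposition~\ref{prop:gap}, it is admissible or lies in
$\R\delta$. By \eqref{eq:kill}, at least one of $X_{\pm\alpha}$ annihilates $M$. If
$\lambda(\check\alpha)\geq0$, the identity above then gives $X_\alpha M=0$. So all vectors in $M$
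satisfy \eqref{eq:extremal}.

{\it Step 3: the subrepresentation.} By Proposition~\ref{prop:module}(i), whose analog for
$\lambda\in\R\delta$ is trivial, we have $\la av,v\ra=\la av_\lambda,v_\lambda\ra\|v\|^2$ for
$a\in U(\g'_\alg)$ and $v\in M$. By polarization,
\[ \Phi(av_\lambda\otimes v):=av \]
defines an isometry $\Phi\colon\cH_\lambda\widehat\otimes M\to\cH$. On $L(\lambda)\otimes M$ it
intertwines the actions of $\g'_\alg$. By \eqref{eq:shift}, it also intertwines
$H_y\otimes\mathbf 1+\mathbf 1\otimes H'|_M$ with $H'$. Since $L(\lambda)$ is a core for all
generators (Theorem~\ref{thm:exist}), $\Phi$ intertwines the corresponding unitary one-parameter
groups.

Put $\chi(s):=e^{isH'}|_M$, which is norm-continuous. The elements $g\in\bar G$ for which
$\pi(g)\Phi$ and $\Phi\circ(\bar\pi_\lambda\otimes\chi)(g)$ agree up to a factor in $\T$ form a closed
subgroup. It contains $\exp(\fp\cap\cL_\phi(\fk))$ and $\exp\R(D-ih)$, so it is all of $\bar G$ by
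Lemma~\ref{lem:dense}. The range of $\Phi$ is the required subspace.

If $G^\sharp=G$, then $\iota$ is the inclusion and $\lambda=\la\mu_1,\cdot\ra$ on $\fh\cap\ell^2$.
Hence $\lambda$ is continuous and $\lambda(d+h)=0$. The intertwining relations above then hold for
$\pi_\lambda\otimes\chi$ without scalar factors.
\end{proof}

\section{The classification}\label{sec:5}

\subsection{Proofs of the main theorems}

Let $\Sigma\subseteq\T$ be the essential spectrum of $u$, and
$\widetilde\Sigma:=\{s\in\R:e^{2\pi is}\in\Sigma\}$. For diagonalizable $\phi$, a point lies in
$\widetilde\Sigma$ if and only if each of its neighborhoods meets $x_j+\Z$ (outside case (A):
$\pm x_j+\Z$) for infinitely many $j$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Part (iii) is Theorem~\ref{thm:decomp}, applied to $\pi$ or its dual. If $\pi$ is irreducible, there
is only one summand and $\chi$ is a character. With Theorem~\ref{thm:exist}, this gives the list
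in (i).

If $\lambda'\in\hW\lambda+\R\delta$, then $\bar\pi_{\lambda'}\cong\bar\pi_\lambda$ by
Proposition~\ref{prop:module}(iv) and Theorem~\ref{thm:exist}. Conversely, a projective
representation of $\SU_2$ has only one unitary lift. An equivalence
$\bar\pi_\lambda\cong\bar\pi_{\lambda'}$ therefore intertwines the actions of all coroots exactly,
and those of $d$ up to a real constant. So $\cP_{\lambda'}=\cP_\lambda+r\delta$ for some $r\in\R$.
Comparing extreme points gives $\lambda'\in\hW\lambda+r\delta$.

For (ii), let $\lambda$ be admissible with $m\in(\kappa+\Z)^J$. Then
$f(\widetilde\Sigma)\subseteq\kappa+\Z$. As $f$ is surjective, $\widetilde\Sigma\neq\R$.
Conversely, suppose that $\widetilde\Sigma\neq\R$. Put $k:=1$ in case (A) and $k:=2$ otherwise.
Choose a compact interval $I\subseteq(0,1/k)$ of positive length that is disjoint from
$\widetilde\Sigma$. On $[0,1/k]$ let $f$ be $0$ to the left of $I$, $1$ to the right of $I$, and
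affine on $I$. Extend $f$ by the symmetries in Definition~\ref{def:adm}. Then $f(x_j)\in\Z$ for
almost all $j$, and $m_j:=\lfloor f(x_j)\rfloor$ defines an admissible weight of level $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Now $\phi$ is arbitrary. The kernel of $G\to\bar G$ is a circle, so every semibounded representation
is a direct sum of representations $\pi\neq0$ with $\dd\pi(c)=k\mathbf 1$. Fix such a $\pi$.

Each separable infinite-dimensional closed subspace $S\subseteq\sH$ with $US=S$ defines a subalgebra
$\g_S\subseteq\g$ and a homomorphism $G_S\to G$ from the corresponding double extension. Any finite
subset of $\g$ lies in some $\g_S$. We consider only those $S$ for which $\g_S$ meets $W_\pi$, so
that the pullback of $\pi$ to $G_S$ is semibounded. By Lemmas~\ref{lem:inner} and~\ref{lem:diag},
Theorem~\ref{thm:decomp} applies to it or to its dual.

If $k=0$, only weights in $\R\delta$ can occur. Then $\dd\pi$ vanishes on
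$\g_S\cap(\R\oplus\cL_\phi(\fk))$ for all $S$, and $\pi$ factors through $\R$. By the Spectral
Theorem it is a direct sum of norm-continuous representations.

If $k\neq0$, then Lemma~\ref{lem:level} shows that $u^k$ is a scalar plus a Hilbert--Schmidt operator
on the subspace of $\sV$ that corresponds to $S$. So $u^k$, and with it $u$, is diagonalizable on
that subspace. These subspaces exhaust $\sV$, so $\phi$ is diagonalizable. Now
Theorem~\ref{thm:decomp} applies to $G$ itself. It decomposes $\pi$ into representations
$\pi_\lambda\otimes\chi$ with continuous $\lambda$ of level $k$. By Lemma~\ref{lem:level}, a positive
power of $\phi$ is inner. This proves (i) and (iv).

If $\phi^N$ is inner, then $u^N$ is a scalar plus a compact operator, so $\phi$ is diagonalizable.
We have just seen that the list in (ii) is complete. By Theorem~\ref{thm:exist}, all its members are
irreducible and semibounded. The assertions on weight sets and equivalences follow from
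Proposition~\ref{prop:module}(iv), and (iii) follows from Lemma~\ref{lem:level}.
\end{proof}

\subsection{Explicit parameters in case (A)}

Let $\mathcal I$ be the set of connected components of $\T\setminus\Sigma$, and let $|I|$ denote arc
length, normalized by $|\T|=1$.

\begin{prop}\label{prop:typeA}
In case {\rm(A)}, let $\phi$ be diagonalizable and $k\in\N$. The equivalence classes of the
$\bar\pi_\lambda$ of level $k$ are in bijection with the multisets of $k$ elements of
$\mathcal I\times\Z$. If the level $k$ occurs for $G$, then the continuous weights correspond to the
multisets with $k|I|$ elements over each $I\in\mathcal I$. Up to characters of $\R$, the irreducible
semibounded representations of $G$ of level $k$ are thus parametrized by the unitary dual of the
compact group $\prod_{I\in\mathcal I}\UU(\C^{k|I|})$.
\end{prop}

\begin{proof}
Normalize $m\in\Z^J$, which determines $m$ up to adding an integer. The group $\hW$ acts on $m$ by
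finite permutations and by adding vectors $k\nu$, where $\nu\in\Z^{(J)}$ and $\sum_j\nu_j=0$. We
encode $m$ by the increasing chain
\[ N_r:=\{(j,n)\in J\times\Z:m_j+kn\leq r\},\quad r\in\Z, \]
in which $N_{r+k}$ is the shift of $N_r$ by $n\mapsto n+1$. In each component $I$ of
$\R\setminus\widetilde\Sigma$ choose a point $s_I$, with $s_{I+1}=s_I+1$, and put
$N_I:=\{(j,n):x_j+n<s_I\}$. For $I<I'$ the set $N_{I'}\setminus N_I$ is infinite.

Since $f(\widetilde\Sigma)\subseteq\Z$, the interval $f^{-1}(r+\frac12)$ lies in a component $I_r$.
This is the unique component for which $N_{I_r}$ differs from $N_r$ by a finite set. Put
$q_r:=|N_r\setminus N_{I_r}|-|N_{I_r}\setminus N_r|$. The sequence $(I_r,q_r)$ is lexicographically
non-decreasing and satisfies $(I_{r+k},q_{r+k})=(I_r+1,q_r)$. Up to a shift of $r$, such a sequence
is the same as a multiset of $k$ elements of $\mathcal I\times\Z$.

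Two vectors $m,m'$ have the same $I_r$ if and only if they differ in finitely many entries. In that
case
\[ q_r-q'_r=\sum_j\Big(\Big\lfloor\frac{r-m_j}k\Big\rfloor-\Big\lfloor\frac{r-m'_j}k\Big\rfloor\Big). \]
So the sequence is $\hW$-invariant. Conversely, suppose that $q_r=q_r'$ for all $r$. Comparing $r$
with $r-1$ shows that the entries in which $m$ and $m'$ differ have the same residues modulo $k$,
counted with multiplicity. After a finite permutation we have $m'-m=k\nu$, and the formula gives
$\sum_j\nu_j=0$. Hence the sequence separates the orbits.

Now let such a sequence be given. The components occurring in it are finite in number modulo $\Z$,
and their sets $N_I$ cut $J\times\Z$ into infinite layers. For a set of representatives $I$ choose
points $a^I_q$, $q\in\Z$, with pairwise distinct first coordinates, in the layer just above $N_I$ for
$q>0$ and in the top layer of $N_I$ for $q\leq0$. Extend this choice periodically. Define $N_r$ from
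$N_I$, $I=I_r$, by adding the $a^I_q$ with $0<q\leq q_r$ and removing those with $q_r<q\leq0$. This
chain defines a vector $m$ with the given invariants. For almost all $j$, the entry $m_j$ is the
value at $x_j$ of a non-decreasing step function that jumps only at the $s_{I_r}$. Making this
function continuous near these points shows that $m$ is admissible.

For a continuous weight we may take $f(s)=ks+\mathrm{const}$. This function is integral at the end
points of each component $I$, so $I_r=I$ for exactly $k|I|$ values of $r$. Any admissible weight with
the same multiplicities differs from it, after adding a constant, in finitely many entries, and is
therefore continuous. Finally, multisets of $n$ integers are the highest weights of $\UU(\C^n)$.
\end{proof}

\begin{ex}
(a) For $U=\mathbf 1$ the parameter set at level $k$ is the dual of $\UU(\C^k)$, as Frenkel's
level-rank duality \cite{Fr82} suggests.

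(b) Let $U$ have spectrum $\{1,e^{2\pi i\vartheta}\}$, $0<\vartheta<1$, with both multiplicities
infinite. Then $G$ has semibounded representations of level $k>0$ exactly when $k\vartheta\in\Z$. Up
to characters, the irreducible ones correspond to the dual of
$\UU(\C^{k\vartheta})\times\UU(\C^{k-k\vartheta})$. For irrational $\vartheta$ there are none,
although $\bar G$ has semibounded projective representations of every level.

(c) If $U$ is the bilateral shift on $\ell^2(\Z,\C)$, then every irreducible semibounded projective
representation of $\bar G$ is trivial.
\end{ex}

\section{Perspectives and open problems}

\begin{prob}
Theorem~\ref{thm:1} has no separability assumption. Theorem~\ref{thm:2} does not cover those
automorphisms of a non-separable $K$ that no inner automorphism makes diagonalizable. Does the
parametrization in Proposition~\ref{prop:typeA}, which refers only to $\Sigma$, remain valid for
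them?
\end{prob}

\begin{prob}
If one only assumes that $H$ is bounded from below, as in \cite[Problem~7.3]{Ne14}, then
\eqref{eq:tbound} is no longer available, and we obtain no weight decomposition. Which irreducible
positive energy representations of $G$ contain a $\ft$-eigenvector?
\end{prob}

\appendix

\section{Isolating a point by a linear perturbation}\label{app:a}

The following lemma is an elementary instance of a variational principle of Stegall's type
\cite{St78}. Discreteness turns a strong minimum into a gap.

\begin{lem}\label{lem:expose}
Let $P$ be a non-empty subset of a real Hilbert space whose points have mutual distance at least
$1$. Let $E\colon P\to[0,\infty)$ satisfy $\inf E=0$ and $\|\mu\|\leq C(1+E(\mu))$. Then there are
$\mu_1\in P$, a vector $h$ and $\eps>0$ such that $E':=E-\la\cdot,h\ra$ satisfies
\[ E'(\mu)\geq E'(\mu_1)+2\eps\quad\text{for all }\mu\in P\setminus\{\mu_1\}. \]
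\end{lem}

\begin{proof}
Put $R:=2C$ and $\eta:=(3R^2+1)^{-1}$. On $P_1:=\{E\leq1\}$ we have $\|\mu\|\leq R$. So
$g(\mu):=E(\mu)-\eta\|\mu\|^2$ is bounded from below on $P_1$, with infimum at most $0$. Choose
$\mu_1\in P_1$ with $g(\mu_1)\leq\inf_{P_1}g+\eta/2$, and put $h:=2\eta\mu_1$. For
$\mu\in P_1\setminus\{\mu_1\}$,
\[ E'(\mu)-E'(\mu_1)=g(\mu)-g(\mu_1)+\eta\|\mu-\mu_1\|^2\geq\eta/2 . \]
For $\mu\notin P_1$ we have $\|\mu\|\leq RE(\mu)$, hence
$E'(\mu)\geq(1-2\eta R^2)E(\mu)\geq\eta(R^2+1)$. On the other hand,
$E'(\mu_1)\leq E(\mu_1)\leq\eta(R^2+\frac12)$. So $\eps:=\eta/4$ works.
\end{proof}

\end{document}
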